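\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sieg}{\mathrm{Siegel}}

\begin{document}

\title[Quadratic Uniformity without the Inverse Theorem]{Quadratic Gowers Uniformity for the M\"obius Function without the Inverse Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Leng's theorem on the quadratic uniformity of the M\"obius and von Mangoldt functions, in the explicit form
$$\|\mu-\mu_{\Sieg}\|_{U^3([N])},\ \|\Lambda-\Lambda_{\Sieg}\|_{U^3([N])}\ll_\epsilon \exp(-\log^{1/10-\epsilon}N).$$
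The proof bounds each $U^3$ norm directly by a power of the largest Fourier coefficient, using Cauchy--Schwarz, the large sieve and Dirichlet's approximation theorem. It needs no $U^3$ inverse theorem, Freiman-type theorem, Bohr sets, geometry of numbers or nilsequences. Since its losses are polynomial, it also shows that a common zero-free half-plane for the Dirichlet $L$-functions gives $\|\mu\|_{U^3([N])}\ll N^{-c}$.
\end{abstract}

\maketitle

\section{Introduction}
In 2008, Green and Tao \cite{GT1,GT2} showed that the M\"obius function has small $U^3$ norm, the key step towards an asymptotic for four-term progressions of primes. Their method has two parts:
\begin{itemize}
\item[1.] an inverse theorem, by which a function with large $U^3$ norm correlates with a quadratic phase on a Bohr set, or with a two-step nilsequence;
\item[2.] an equidistribution theory for these objects, used to estimate type I and type II sums.
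\end{itemize}
Tao and Ter\"av\"ainen \cite{TT} made the method effective for all Gowers norms, with doubly logarithmic bounds. They introduced models $\mu_{\Sieg}$ and $\Lambda_{\Sieg}$, recalled in Section 2, which account for a possible Siegel zero. For linear phases their bounds are much stronger. Write
$$\|f\|_{u^2([N])}:=\sup_{\theta\in\R}|\E_{n\in[N]}f(n)e(\theta n)|.$$

\begin{theorem}[{\cite[Theorem 2.7]{TT}, for the circle $\R/\Z$}]\label{linear}
For $0<\epsilon<1/10$,
$$\|\mu-\mu_{\Sieg}\|_{u^2([N])},\ \|\Lambda-\Lambda_{\Sieg}\|_{u^2([N])}\ll_\epsilon\exp(-\log^{1/10-\epsilon}N).$$
\end{theorem}

Starting from the resulting $U^2$ estimate, Leng \cite[Theorem 2]{L1} proved a bound of the shape $\exp(-c\log^{1/C}N)$ for the $U^3$ norms, with $C$ a large constant. We start from the same input and reprove his theorem, with any $C>10$.

\begin{theorem}\label{main}
For $0<\epsilon<1/10$,
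$$\|\mu-\mu_{\Sieg}\|_{U^3([N])},\ \|\Lambda-\Lambda_{\Sieg}\|_{U^3([N])}\ll_\epsilon\exp(-\log^{1/10-\epsilon}N).$$
The implied constants are effective.
\end{theorem}

The earlier proofs known to us strengthen both parts of the Green--Tao method. The proof in \cite{L1} uses an inverse theorem built on Sanders' Bogolyubov--Ruzsa lemma \cite{S}, followed by an analysis of quadratic phases on Bohr sets and the geometry of numbers. The extension to all Gowers norms in \cite{L2} uses the inverse theorem of Leng, Sah and Sawhney \cite{LSS} and an efficient equidistribution theory for nilsequences, whose two-step case is treated separately in \cite{L3}. The proof below uses neither part.

\subsection{General Strategy and Relation to Earlier Work}
Theorem \ref{main} is a consequence of Theorem \ref{linear} and the following comparison.

\begin{theorem}\label{compare}
There is an absolute constant $c>0$ such that, for $f=\mu-\mu_{\Sieg}$ or $f=\Lambda-\Lambda_{\Sieg}$,
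$$\|f\|_{U^3([N])}\ll\Big(\|f\|_{u^2([N])}^c+\exp(-c\log^{9/10}N)\Big)\log^{O(1)}N.$$
The same holds for $f=\mu$ with $N^{-c}$ in place of the exponential.
\end{theorem}

We begin as Gowers \cite{G} does. If $f$ has large $U^3$ norm, then many of the derivatives $f(x)\overline{f(x+k)}$ have a large Fourier coefficient, at a frequency $\xi(k)$ say. If $\|f\|_{u^2}$ is small, Parseval's identity shows that $\xi$ takes no value often. The inverse theorem goes on to determine the structure of $\xi$. Our observation is that this is unnecessary: type II sums are already small whenever $\xi$ takes no value often.

Indeed, given a large type II sum over $[M]\times[L]$ with $M\le L$, one application of Cauchy--Schwarz gives
$$m\big(\xi(k+mh)-\xi(k)\big)\equiv\eta_h+O(1/L)\pmod 1$$
for many $m,k,h$, where $\eta_h$ depends only on $h$. So for many $k,h$ the function $\phi(u)=\xi(k+uh)$ satisfies
$$(u-v)(\phi(u)-\phi(v))\equiv\eta_h+O(1/L)$$
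for many pairs $(u,v)$. Eliminating $\phi(u)$ between two such relations gives
$$(u-v)(u-v')(\phi(v')-\phi(v))\equiv(v-v')\eta_h+O(M/L).$$
The left side is an ordinary quadratic polynomial in $u$. If $M/L$ is small, its leading coefficient must be very close to a rational with small denominator. A short additional argument gives the same conclusion for all $M\le L$. Thus many differences $\xi(k)-\xi(k')$ lie in a small set, and $\xi$ takes some value often after all.

Several ingredients are borrowed. The division into type I and type II sums is due to Vinogradov and Vaughan, and for the Siegel models to \cite[Proposition 7.2]{TT}. From \cite{L1} we take the plan of comparing $U^3$ with $U^2$, and the device of treating all but the shortest type I sums as type II sums. Frantzikinakis and Host \cite{FH} proved a qualitative comparison for bounded multiplicative functions, using the inverse theorem. Avoiding an inverse theorem by showing that frequencies of derivatives are major arc is the idea behind the degree lowering of Peluse \cite{P} and Peluse--Prendiville \cite{PP}. Relations between dilated frequencies, obtained from the large sieve, appear in the work of Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT}. What we believe to be new is Proposition \ref{bilinear} and its proof through Lemma \ref{key}.

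\subsection{Remark on Siegel Zeros}
The recent preprint \cite{O} states that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$, which would remove the Siegel terms for large $N$. We do not use it. Our treatment of type I sums handles the twist by a character at no extra cost, with no case distinction on the conductor and no Weil bound. Section 7 records what a zero-free half-plane gives when combined with Theorem \ref{compare}.

\subsection{Organization of the Paper}
Section 2 fixes notation and lists the standard facts we use. Section 3 bounds the $U^3$ norm by a correlation with a test function. Section 4, the heart of the paper, estimates type II sums of test functions, and Section 5 deduces the type I estimates. Theorems \ref{main} and \ref{compare} are proved in Section 6, and two consequences are given in Section 7. Appendix A proves the form of Vinogradov's lemma that we need.

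\section{Notation}
Throughout, $N$ is a large integer, $[N]=\{1,\dots,N\}$, $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$. The symbols $\E$ and $\Prob$ refer to independent uniform variables, and $*$ is Dirichlet convolution. We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$ for a constant $C$, and
$$A\lesssim B\quad\text{if}\quad A\ll B\log^{O(1)}N.$$
A function is \emph{one-bounded} if its modulus is at most $1$. A sequence $a$ is \emph{divisor-bounded} if $a(n)\lesssim\tau(n)^{O(1)}$ on $[N]$, where $\tau$ is the divisor function.

Fix a prime $P$ with $2N<P\le4N$, and put $G=\Z/P\Z$ and $\widehat G=\frac1P\Z/\Z$. We regard functions on $G$ as periodic functions on $\Z$. For $f\colon G\to\mathbb C$ and $\theta\in\widehat G$, let
$$\hat f(\theta)=\E_{x\in G}f(x)e(\theta x),\qquad\Delta_kf(x)=f(x)\overline{f(x+k)}.$$
The $U^3$ norm is given by
\begin{equation}\label{u3}
\|f\|_{U^3(G)}^8=\E_{x,k_1,k_2,k_3\in G}\Delta_{k_1}\Delta_{k_2}\Delta_{k_3}f(x)=\E_{k\in G}\sum_{\theta\in\widehat G}|\widehat{\Delta_kf}(\theta)|^4.
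\end{equation}
Viewing $[N]$ as a subset of $G$, we set $\|f\|_{U^3([N])}=\|f1_{[N]}\|_{U^3(G)}/\|1_{[N]}\|_{U^3(G)}$. The denominator is $\gg1$. Since $P>2N$, this agrees with the definition over $\Z$ in \cite{L1,TT}.

We now recall \cite[Definition 2.1]{TT}. Let $Q=\exp(\log^{1/10}N)$ and $W=\prod_{p<Q}p$. With $\varphi$ denoting Euler's function, put
$$\mu_Q(n)=\mu(n)1_{n\mid W},\qquad\Lambda_Q(n)=\frac W{\varphi(W)}1_{(n,W)=1}.$$
A \emph{Siegel zero} is a real zero $\beta\in(1-c_*/\log Q,1)$ of $L(s,\chi_{\Sieg})$, where $\chi_{\Sieg}$ is a real primitive character of conductor $q_{\Sieg}<Q$ and $c_*$ is a small absolute constant. There is at most one. If there is none, then $\mu_{\Sieg}=0$ and $\Lambda_{\Sieg}=\Lambda_Q$. Otherwise, with $\psi(n)=n^{\beta-1}\chi_{\Sieg}(n)$,
$$\Lambda_{\Sieg}=(1-\psi)\Lambda_Q,\qquad\mu_{\Sieg}=\alpha\,\mu_Q*(\psi1_{(\cdot,W)=1}),$$
$$\alpha=\frac1{L'(\beta,\chi_{\Sieg})}\prod_{p<Q}\Big(1-\frac1p\Big)^{-1}\Big(1-\frac{\chi_{\Sieg}(p)}{p^\beta}\Big)^{-1}.$$
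By \cite[Lemma 2.4]{TT}, we have $\mu_{\Sieg}\ll1$ and $\Lambda_Q,\Lambda_{\Sieg}\ll\log N$ on $[N]$. In particular, $\alpha=\mu_{\Sieg}(1)\ll1$ and $W/\varphi(W)\ll\log N$.

We also use Mertens' estimates, the bound $\sum_{n\le X}\tau(n)^j\ll_jX\log^{O_j(1)}(2X)$, and the large sieve \cite[Theorem 7.7]{IK}: if $\theta_1,\dots,\theta_J\in\R/\Z$ are $\kappa$-separated, then
\begin{equation}\label{sieve}
\sum_{j\le J}\Big|\sum_{n\in[L]}b(n)e(\theta_jn)\Big|^2\le(L+\kappa^{-1})\sum_{n\in[L]}|b(n)|^2.
\end{equation}

\section{Reducing to Correlation Estimates}
In this section we define the test functions that take the place of nilsequences. For $0<\gamma\le1$, let $\cF_\gamma$ be the set of functions on $G$ of the form
\begin{equation}\label{test}
F(x)=\E_{k\in G}\,z(k)g(x+k)e(\xi(k)x),
\end{equation}
where $z,g\colon G\to\mathbb C$ are one-bounded and $\xi\colon G\to\widehat G$ takes each value at most $\gamma P$ times. Every such $F$ is one-bounded.

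\begin{lemma}\label{dual}
Let $2/P\le\gamma\le1$, and let $f\colon G\to\mathbb C$ be one-bounded with $\max_\theta|\hat f(\theta)|\le\gamma/2$. Then for some $F\in\cF_\gamma$,
$$\|f\|_{U^3(G)}^8\le\gamma+|\E_{x\in G}f(x)F(x)|.$$
\end{lemma}

\begin{proof}
Let $\lambda(k)=\max_\theta|\widehat{\Delta_kf}(\theta)|\le1$ and $H=\{k:\lambda(k)^2\ge\gamma\}$. By \eqref{u3} and Parseval,
$$\|f\|_{U^3(G)}^8\le\E_k\lambda(k)^2\le\gamma+\E_k1_H(k)\lambda(k).$$
For $k\in H$, choose $\xi(k)$ and a unimodular $z(k)$ with $z(k)\widehat{\Delta_kf}(\xi(k))=\lambda(k)$. For $k\notin H$, put $\xi(k)=k/P$ and $z(k)=0$. With $g=\bar f$, the function \eqref{test} satisfies $\E_xf(x)F(x)=\E_k1_H(k)\lambda(k)$.

For each fixed $\theta$, Parseval gives
$$\E_k|\widehat{\Delta_kf}(\theta)|^2=\sum_{\zeta\in\widehat G}|\hat f(\zeta)|^2|\hat f(\zeta+\theta)|^2\le\gamma^2/4.$$
So $\xi(k)=\theta$ for at most $\gamma P/4$ elements of $H$, and for at most one element outside $H$. Hence $F\in\cF_\gamma$.
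\end{proof}

\begin{lemma}[Invariance]\label{invariance}
If $F\in\cF_\gamma$, $d,y\in G$, $d\ne0$ and $\theta\in\widehat G$, then $x\mapsto F(dx+y)e(\theta x)$ lies in $\cF_\gamma$.
\end{lemma}

\begin{proof}
Replacing $k$ by $dk$ in \eqref{test}, we get
$$F(dx+y)e(\theta x)=\E_k\,z(dk)e(\xi(dk)y)\cdot g(d(x+k)+y)\cdot e\big((d\xi(dk)+\theta)x\big).$$
As $P$ is prime, the map $k\mapsto d\xi(dk)+\theta$ also takes each value at most $\gamma P$ times.
\end{proof}

\section{Controlling the Type II Sum}
The main estimate of the paper is the following.

\begin{proposition}\label{bilinear}
There is an absolute constant $0<c_0\le1$ with the following property. If $F\in\cF_\gamma$, if $M,L$ are positive integers with $ML\le P$, and if $a,b$ are one-bounded, then
$$\sum_{m\in[M]}\sum_{n\in[L]}a(m)b(n)F(mn)\lesssim\Big(\gamma+\frac1M+\frac1L\Big)^{c_0}N.$$
\end{proposition}

We first analyze the relation described in the introduction.

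\begin{lemma}[Elimination lemma]\label{key}
Let $0<\delta\le1/2$ and $0<\kappa\le1/(20M)$. Let $\phi\colon[M]\to\R/\Z$ and $\eta\in\R/\Z$, and suppose that
\begin{equation}\label{relation}
\|(u-v)(\phi(u)-\phi(v))-\eta\|\le\kappa
\end{equation}
for at least $\delta M^2$ pairs $(u,v)\in[M]^2$. Then for at least $\delta^{O(1)}M^2$ pairs $(v,v')\in[M]^2$ there is a positive integer $q\le\delta^{-O(1)}$ with
$$\|q(\phi(v')-\phi(v))\|\le\delta^{-O(1)}\kappa/M.$$
\end{lemma}

\begin{proof}
Let $E$ be the set of pairs satisfying \eqref{relation}. For $(x,v)\in E$, define the real number $r(x,v)\in[-\kappa,\kappa]$ by
\begin{equation}\label{error}
(x-v)(\phi(x)-\phi(v))\equiv\eta+r(x,v).
\end{equation}
All congruences in this proof are modulo $1$. If $(x,v),(x,v')\in E$, then eliminating $\phi(x)$ gives
\begin{equation}\label{eliminate}
(x-v)(x-v')(\phi(v')-\phi(v))\equiv(v-v')\eta+(x-v')r(x,v)-(x-v)r(x,v').
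\end{equation}
The error terms here can be as large as $\kappa M$. We shall reduce them by taking second differences in $x$ over a short interval.

Let $C$ be a large absolute constant and $T=\lfloor\delta^CM\rfloor$. If $M\le\delta^{-3C}$, the pairs with $v=v'$ prove the lemma. So we may assume $M>\delta^{-3C}$, and hence $T\ge\delta^{-C}$. Partition $[M]$ into at most $2M/T$ \emph{blocks}, each consisting of at most $T$ consecutive integers.

\medskip\noindent\emph{Step 1: finding parallelograms.}
Choose a block $I$ such that $E$ has at least $\delta MT/2$ elements in $I\times[M]$. A \emph{parallelogram} is a quadruple $\pi=(u,u+s,u+t,u+s+t)\in I^4$. There are at most $T^3$ of them, and at most $2T^2$ have $st=0$. Let $V_\pi$ be the set of $v$ such that $(x,v)\in E$ for all four entries $x$ of $\pi$.

By Cauchy--Schwarz, a subset of $I$ of size $d$ contains at least $d^4/(2T)$ parallelograms. By convexity, therefore,
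$$\sum_\pi|V_\pi|\ge\frac1{2T}\sum_{v\in[M]}|\{x\in I:(x,v)\in E\}|^4\ge\frac{\delta^4MT^3}{32}.$$
Call $\pi$ \emph{rich} if $st\ne0$ and $|V_\pi|\ge\delta^4M/64$. It follows that $\gg\delta^4T^3$ parallelograms are rich.

\medskip\noindent\emph{Step 2: differencing.}
We claim that if $\pi$ is rich and $v,v'\in V_\pi$ lie in the same block, then
\begin{equation}\label{claim}
\|2st(\phi(v')-\phi(v))\|\ll\delta^{-4}\kappa T.
\end{equation}
For a function $w$, write $\square w=w(u)-w(u+s)-w(u+t)+w(u+s+t)$. This operator annihilates affine functions of $x$ and sends $x^2$ to $2st$. For $y\in V_\pi$, let $S(y)=\square r(\cdot,y)$, a real number with $|S(y)|\le4\kappa$. Applying $\square$ to \eqref{error} gives
$$S(y)\equiv\square(x\phi(x))-y\,\square\phi\qquad(y\in V_\pi).$$
So if $v_0$ and $v_1$ are the least and greatest elements of $V_\pi$, then
$$(v_1-v_0)(S(v)-S(v'))\equiv(v-v')(S(v_1)-S(v_0)).$$
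Both sides have modulus at most $8\kappa M<1/2$, so they are equal as real numbers. Since $v_1-v_0\ge|V_\pi|-1\gg\delta^4M$ and $|v-v'|<T$, we obtain
$$S(v)-S(v')\ll\delta^{-4}\kappa T/M.$$
Now apply $\square$ to \eqref{eliminate}. At each entry $x$ of $\pi$, both $x-v$ and $x-v'$ equal $u-v+O(T)$. Hence
$$2st(\phi(v')-\phi(v))\equiv(u-v)(S(v)-S(v'))+O(\kappa T),$$
and \eqref{claim} follows.

\medskip\noindent\emph{Step 3: counting.}
At most $MT$ pairs $(v,v')$ lie in a common block. For each rich $\pi$, Cauchy--Schwarz shows that at least $|V_\pi|^2T/(2M)\gg\delta^8MT$ of these pairs lie in $V_\pi^2$. So $\gg\delta^{12}MT$ of them lie in $V_\pi^2$ for $\gg\delta^{12}T^3$ rich $\pi$.

Fix one such pair. Each value of $(|s|,|t|)$ comes from at most $4T$ parallelograms, so \eqref{claim} holds for $\gg\delta^{12}T^2$ pairs $(s,t)\in[T]^2$. Since $\delta^{-4}\kappa T\le\delta^{C-4}$, Lemma \ref{vino2} applies to $\theta=2(\phi(v')-\phi(v))$ once $C$ is large enough. It gives a positive integer $q\ll\delta^{-36}$ with
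$$\|2q(\phi(v')-\phi(v))\|\ll\delta^{-40}\kappa/T.$$
As $T\gg\delta^CM$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bilinear}]
By symmetry, assume $M\le L$. Set $b=0$ outside $[L]$. We may suppose that the sum has modulus $2\delta P$ with $0<\delta\le1/2$. Then $\delta P\le ML\le P$. Insert \eqref{test} and put $y=mn+k$ to get
$$\delta\le\E_{m\in[M]}\E_{y\in G}\Big|\frac1L\sum_nb(n)z(y-mn)e(\xi(y-mn)mn)\Big|.$$
Apply Cauchy--Schwarz, expand the square with variables $n$ and $n+h$, and then substitute $y=k+m(n+h)$. This gives
$$\delta^2\le\E_{m\in[M]}\E_{k\in G}\frac1L\sum_{|h|<L}z(k+mh)\overline{z(k)}e(-\xi(k)mh)\,B_h\big(m(\xi(k+mh)-\xi(k))\big),$$
where
$$B_h(\theta)=\frac1L\sum_nb(n)\overline{b(n+h)}e(\theta n).$$
From now on, $h$ is uniform among the integers with $|h|<L$. Since $|B_h|\le1$, the point $m(\xi(k+mh)-\xi(k))$ lies in $\Omega_h=\{\theta:|B_h(\theta)|\ge\delta^2/4\}$ with probability at least $\delta^2/4$.

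Let $\kappa=1/(40L)$. By \eqref{sieve}, a maximal $\kappa$-separated subset of $\Omega_h$ has $O(\delta^{-4})$ elements, and every point of $\Omega_h$ is within $\kappa$ of one of them. By the pigeonhole principle, we may choose $\eta_h$ for each $h$ so that
$$\Prob_{m,k,h}\big(\|m(\xi(k+mh)-\xi(k))-\eta_h\|\le\kappa\big)\gg\delta^6.$$
Each $m\in[M]$ equals $u-v$ for at least $M$ pairs $(u,v)\in[2M]^2$. Translating $k$ by $vh$, we deduce that
$$\Prob_{k,h;\ u,v\in[2M]}\big(\|(u-v)(\xi(k+uh)-\xi(k+vh))-\eta_h\|\le\kappa\big)\gg\delta^6.$$
Thus, for a proportion $\gg\delta^6$ of the pairs $(k,h)$, Lemma \ref{key} applies on $[2M]$ to $\phi(u)=\xi(k+uh)$ with density $\gg\delta^6$. Since $\kappa/M\le1/(\delta P)$, it yields
\begin{equation}\label{lower}
\Prob_{k,h;\ v,v'\in[2M]}\big(\xi(k+v'h)-\xi(k+vh)\in\mathfrak M\big)\ge\delta^{O(1)},
\end{equation}
where, for a suitable absolute constant $C'$,
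$$\mathfrak M=\{\theta\in\widehat G:\|q\theta\|\le\delta^{-C'}/P\text{ for some }1\le q\le\delta^{-C'}\}.$$
The points of $\widehat G$ are $1/P$-separated, so $|\mathfrak M|\le\delta^{-O(1)}$.

We now bound the same probability from above. Let $\rho(j)=\Prob_k(\xi(k+j)-\xi(k)\in\mathfrak M)$. Since $\xi$ takes each value at most $\gamma P$ times,
$$\E_{j\in G}\,\rho(j)^2\le\E_{j\in G}\,\rho(j)\le\gamma|\mathfrak M|.$$
The left side of \eqref{lower} is $\E_{h,v,v'}\,\rho((v'-v)h)$. The integer $(v'-v)h$ has modulus less than $2P$. It vanishes with probability $O(1/M)$, and it equals a given $j\neq0$ with probability $O(\tau(|j|)/(ML))$. By Cauchy--Schwarz,
$$\delta^{O(1)}\ll\frac1M+\frac1{ML}\sum_{0<|j|<2P}\tau(|j|)\rho(j)\lesssim\frac1M+\delta^{-1}(\gamma|\mathfrak M|)^{1/2}.$$
Hence $\delta^{O(1)}\lesssim M^{-1}+\gamma^{1/2}$, which gives the proposition.
\end{proof}

It is routine to allow the cutoff $mn\le N$ and unbounded coefficients.

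\begin{proposition}\label{type2}
Let $F\in\cF_\gamma$ and $1\le D\le1/\gamma$, and let $a,b$ be divisor-bounded. Then
$$\sum_{\substack{m,n>D\\mn\le N}}a(m)b(n)F(mn)\lesssim D^{-c_0/3}N.$$
\end{proposition}

\begin{proof}
We may assume that $a$ and $b$ vanish on $[1,D]$. Suppose first that they are one-bounded. Split the sum into $O(\log N)$ ranges $M/2<m\le M$, with $M$ a power of two. In each range $n\le L:=\lfloor2N/M\rfloor$, and only ranges with $M,L>D$ contribute. On $[M]\times[L]$ we have $mn<P$, so
$$1_{mn\le N}=\sum_{\theta\in\widehat G}\widehat{1_{[N]}}(\theta)e(-\theta mn),\qquad\text{where}\quad\sum_{\theta\in\widehat G}|\widehat{1_{[N]}}(\theta)|\ll\log N.$$
By Lemma \ref{invariance} and Proposition \ref{bilinear}, the sum is $\lesssim D^{-c_0}N$.

In general, let $K=D^{c_0/3}$. The terms with $|a(m)|,|b(n)|\le K$ contribute $\lesssim K^2D^{-c_0}N=N/K$, by the case just treated. The other terms contribute at most
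\[
\frac1K\sum_{mn\le N}|a(m)b(n)|\big(|a(m)|+|b(n)|\big)\lesssim\frac NK.\qedhere
\]
\end{proof}

\section{Controlling the Type I and Twisted Type I Sums}
In this section $N^{-1/4}\le\gamma\le1$, and $\chi$ is any Dirichlet character of modulus $q\le N^{1/4}$. The untwisted case is $q=1$. Because $\cF_\gamma$ is translation invariant, we can use Vinogradov's device of shifting by a product $rs$ to turn a linear sum into bilinear ones.

\begin{lemma}\label{character}
For $F\in\cF_\gamma$ and $1\le X\le N$, we have $\sum_{n\le X}\chi(n)F(n)\lesssim\gamma^{c_0/2}N$.
\end{lemma}

\begin{proof}
The number $R_0=\gamma^{c_0/4}N^{1/2}$ lies between $N^{1/4}$ and $N^{1/2}$. So there is a multiple $R$ of $q$ with $R_0/2\le R\le R_0$, and it satisfies $1/R\ll\gamma$. For $r,s\in[R]$,
$$\sum_{\substack{n\le X\\n\equiv rs\ (\mathrm{mod}\ q)}}F(n)=\sum_{0\le j<X/q}F(rs+qj)+O(R^2/q).$$
Multiply by $\chi(rs)$ and average over $r$ and $s$. Each unit modulo $q$ is a product of two residues in exactly $\varphi(q)$ ways, so
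$$\frac{\varphi(q)}{q^2}\sum_{n\le X}\chi(n)F(n)=\sum_{0\le j<X/q}\E_{r,s\in[R]}\,\chi(r)\chi(s)F(rs+qj)+O(R^2/q).$$
By Lemma \ref{invariance} and Proposition \ref{bilinear}, each average on the right is $\lesssim\gamma^{c_0}N/R^2\ll\gamma^{c_0/2}$. The right side is therefore $\lesssim\gamma^{c_0/2}N/q$. Since $q/\varphi(q)\ll\log N$, the lemma follows.
\end{proof}

\begin{proposition}\label{type1}
Let $F\in\cF_\gamma$. Let $a$ be divisor-bounded and supported on $[1,N^{2/3}]$, and let $w\colon[N]\to[0,\log N]$ be monotone. Then, with $c_1=c_0^2/12$,
$$\sum_{mn\le N}a(m)\chi(n)w(n)F(mn)\lesssim\gamma^{c_1}N.$$
\end{proposition}

\begin{proof}
Let $D=\gamma^{-c_0/4}\le N^{1/16}$. For each $m\le D$, the function $n\mapsto F(mn)$ lies in $\cF_\gamma$ by Lemma \ref{invariance}. By Lemma \ref{character} and partial summation, these $m$ contribute $\lesssim D\gamma^{c_0/2}N=N/D$ in total. The terms with $m>D$ and $n\le D$ trivially contribute $\lesssim N^{2/3}D\le N/D$. By Proposition \ref{type2}, the remaining terms contribute $\lesssim D^{-c_0/3}N=\gamma^{c_1}N$.
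\end{proof}

\section{Reduction to the Linear Case}
We now decompose the arithmetic functions and finish the proof.

\begin{proposition}\label{orthogonal}
Let $N^{-1/4}\le\gamma\le1$ and $F\in\cF_\gamma$. Then
$$\E_{n\in[N]}f(n)F(n)\lesssim
\begin{cases}
\gamma^{c_1}&\text{if }f=\mu\text{ or }\Lambda,\\
\gamma^{c_1}+\exp(-\frac23\log^{9/10}N)&\text{if }f=\mu_{\Sieg}\text{ or }\Lambda_{\Sieg}.
\end{cases}$$
\end{proposition}

\begin{proof}
Let the subscripts $\le$ and $>$ denote restriction to $n\le N^{1/3}$ and to $n>N^{1/3}$. Vaughan's identities \cite[Chapter 13]{IK} state that
\begin{align*}
\mu&=2\mu_\le-(\mu_\le*\mu_\le)*1+\mu_>*(\mu_>*1),\\
\Lambda&=\Lambda_\le+\mu_\le*\log{}-(\mu_\le*\Lambda_\le)*1+\mu_>*(\Lambda_>*1).
\end{align*}
In each line, the first term contributes $\lesssim N^{-2/3}$ to the average. The last term is covered by Proposition \ref{type2} with $D=1/\gamma$. The other terms are covered by Proposition \ref{type1} with $q=1$.

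For the models, note that $1_{(\cdot,W)=1}=\mu_Q*1$ and that $\psi$ is completely multiplicative. Therefore
$$\Lambda_Q=\frac W{\varphi(W)}\,\mu_Q*1,\qquad\psi\Lambda_Q=\frac W{\varphi(W)}\,(\psi\mu_Q)*\psi,\qquad\mu_{\Sieg}=\alpha\,\big(\mu_Q*(\psi\mu_Q)\big)*\psi.$$
Only the first identity is needed if there is no Siegel zero. Apart from a scalar factor $O(\log N)$, each right side has the form $a*1$ or $a*\psi$ with $|a|\le|\mu_Q|*|\mu_Q|\le\tau$. Proposition \ref{type1}, with $w(n)=1$ or $w(n)=n^{\beta-1}$, covers the part of $a$ supported on $[1,N^{2/3}]$. For the rest we use Rankin's trick. Put $\sigma=1/\log Q$, so that $p^\sigma<3$ for $p<Q$. The remaining contribution to the average is at most
\[
\sum_{m>N^{2/3}}\frac{|a(m)|}m\le N^{-2\sigma/3}\prod_{p<Q}(1+p^{\sigma-1})^2\lesssim\exp\Big(-\frac23\log^{9/10}N\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
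Choose $1\le K\ll\log N$ with $|f|\le K$ on $[N]$, and put
$$\gamma=\max\big(\|f\|_{u^2([N])}/K,\ N^{-1/4}\big)\le1.$$
The function $f1_{[N]}/K$ on $G$ is one-bounded. Since $P>2N$, its Fourier coefficients have modulus at most $\gamma/2$. Lemma \ref{dual} therefore gives $F\in\cF_\gamma$ with
$$\|f\|_{U^3([N])}^8\lesssim\gamma+|\E_{n\in[N]}f(n)F(n)|.$$
Now apply Proposition \ref{orthogonal} and take eighth roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Insert Theorem \ref{linear}, with $\epsilon/2$ in place of $\epsilon$, into Theorem \ref{compare}. Both norms are then
$$\ll_\epsilon\exp(-c\log^{1/10-\epsilon/2}N)\log^{O(1)}N\ll_\epsilon\exp(-\log^{1/10-\epsilon}N).$$
The constants in the results quoted from \cite{TT} are effective, and so are all the others.
\end{proof}

\section{Applications}
As in \cite{L1}, the Siegel corrections can be removed at the price of effectivity.

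\begin{theorem}
For every $A>0$, we have $\|\mu\|_{U^3([N])},\ \|\Lambda-\Lambda_Q\|_{U^3([N])}\ll_A\log^{-A}N$, with an ineffective constant.
\end{theorem}

\begin{proof}
If there is a Siegel zero, then by \cite[Theorem 2.5]{TT} both $\mu_{\Sieg}$ and $\Lambda_{\Sieg}-\Lambda_Q$ have $U^3([N])$ norm $O(q_{\Siegel}^{-c})$ for some $c>0$. Siegel's theorem gives $q_{\Sieg}\gg_B\log^BN$ for every $B$. Now use Theorem \ref{main} and the triangle inequality.
\end{proof}

The next consequence relies on the polynomial dependence in Theorem \ref{compare}. The quasi-polynomial comparison in \cite{L1} would not give it.

\begin{theorem}
Suppose that there is $\sigma_0<1$ such that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>\sigma_0$. Then $\|\mu\|_{U^3([N])}\ll N^{-c'}$ for some $c'>0$.
\end{theorem}

\begin{proof}
Under this hypothesis, Baker and Harman \cite{BH} proved that $\|\mu\|_{u^2([N])}\ll N^{-c''}$ for some $c''=c''(\sigma_0)>0$. Apply Theorem \ref{compare} with $f=\mu$.
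\end{proof}

The hypothesis follows from the generalized Riemann hypothesis, and with $\sigma_0=7/8$ it is the result stated in \cite{O}.

\appendix
\section{Vinogradov's Lemma}
The two lemmas below are classical, and we include their short proofs. In both, $\theta\in\R/\Z$, $T$ is a positive integer and $0<\sigma\le1$.

\begin{lemma}\label{vino1}
Let $0<\epsilon\le\sigma/24$. If $\|n\theta\|\le\epsilon$ for at least $\sigma T$ integers $n\in[T]$, then $\|q\theta\|\le2\epsilon/(\sigma T)$ for some positive integer $q\le2/\sigma$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, $\theta=a/q+\lambda$ with $(a,q)=1$, $1\le q\le2T$ and $|\lambda|\le1/(2qT)$. If $n\in[T]$ and $q\nmid n$, then $\|n\theta\|\ge\frac12\|na/q\|$. So the solutions of $\|n\theta\|\le\epsilon$ with $q\nmid n$ occupy at most $4\epsilon q$ residue classes modulo $q$. Their number is at most $4\epsilon q(T/q+1)\le12\epsilon T\le\sigma T/2$.

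Hence at least $\sigma T/2$ solutions are multiples of $q$, and so $q\le2/\sigma$. The largest of them satisfies $n\ge q\sigma T/2$ and $|n\lambda|=\|n\theta\|\le\epsilon$. Thus $\|q\theta\|\le q|\lambda|\le2\epsilon/(\sigma T)$.
\end{proof}

\begin{lemma}\label{vino2}
Let $0<\epsilon\le\sigma^3/768$. If $\|st\theta\|\le\epsilon$ for at least $\sigma T^2$ pairs $(s,t)\in[T]^2$, then $\|q\theta\|\le64\epsilon/(\sigma^3T^2)$ for some positive integer $q\le64/\sigma^3$.
\end{lemma}

\begin{proof}
At least $\sigma T/2$ values of $s$ occur with at least $\sigma T/2$ values of $t$. For each of them, Lemma \ref{vino1} gives $q_1\le4/\sigma$ with $\|sq_1\theta\|\le4\epsilon/(\sigma T)$. Some value of $q_1$ serves for at least $\sigma^2T/8$ values of $s$. Applying Lemma \ref{vino1} to $q_1\theta$ gives $q_2\le16/\sigma^2$ with $\|q_2q_1\theta\|\le64\epsilon/(\sigma^3T^2)$.
\end{proof}

\end{document}
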